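\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pac}{P_{ac}}

\begin{document}

\title[Dispersion with point interactions]
{A short proof of the dispersive estimate for the Schr\"odinger equation with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted dispersive estimate of D'Ancona, Pierfelice and Teta for the Schr\"odinger operator in $\R^3$ with $N$ point interactions. By Plancherel's theorem, the inverse of the matrix in Krein's formula is the Fourier transform of an integrable function with finite first moment. A Gaussian integral then turns the propagator into an absolutely convergent superposition of free kernels, and the estimate follows on taking absolute values. The resonant case with one centre is a direct computation.
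\end{abstract}


\maketitle

\section{Introduction}

The subject of this note is the time decay of the Schr\"odinger flow in $\R^3$ in the presence of point interactions at $N$ distinct centres $Y=(y_1,\dots,y_N)$. The Hamiltonian is formally the sum of $-\Delta$ and of Dirac potentials at the centres. Its rigorous version $H=H_{\alpha,Y}$, with $\alpha\in\R^N$, is the self-adjoint extension of $-\Delta$ on $C_0^\infty(\R^3\setminus Y)$ selected by the boundary conditions
\[
\lim_{r_j\to0}\big[\partial_{r_j}(r_ju)-4\pi\alpha_j r_ju\big]=0,
\qquad r_j=|x-y_j|,\quad j=1,\dots,N.
\]
The standard reference is \cite{AGHH}.

The free group $e^{-it\Delta}$ maps $L^1$ to $L^\infty$ with norm $(4\pi|t|)^{-3/2}$. The same decay holds on the absolutely continuous subspace of $-\Delta+V$ for large classes of potentials, provided zero is a regular point of the spectrum (see e.g.\ \cite{RS,G,BG}). For point interactions the solution is unbounded near the centres, and the estimate involves the weight
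\[
w(x)=\sum_{j=1}^N\Big(1+\frac1{|x-y_j|}\Big).
\]
The spectral assumption is expressed through the $N\times N$ matrix $\Gamma(z)$, $z\in\mathbb{C}$, with entries
\begin{equation}\label{eq.Gamma}
\Gamma_{jj}(z)=\alpha_j-\frac{iz}{4\pi},
\qquad
\Gamma_{j\ell}(z)=-\frac{e^{iz|y_j-y_\ell|}}{4\pi|y_j-y_\ell|}\quad(j\ne\ell).
\end{equation}
Let $\Pac$ be the projection onto the absolutely continuous subspace of $H$. We shall prove the following result of D'Ancona, Pierfelice and Teta \cite{DPT}.

\begin{theorem}\label{th.main}
Let $f\in L^2(\R^3)$ with $wf\in L^1(\R^3)$, and let $t\neq0$. The constants $C$ below depend only on $\alpha$ and $Y$.

\textup{(i)} If $\Gamma(\mu)$ is invertible for every $\mu\in[0,\infty)$, then
\begin{equation}\label{eq.main}
\|w^{-1}e^{itH}\Pac f\|_{L^\infty}\le C|t|^{-3/2}\|wf\|_{L^1}.
\end{equation}

\textup{(ii)} Let $N=1$. Then \eqref{eq.main} holds whenever $\alpha\ne0$, and $\Pac$ may be omitted if $\alpha>0$. If $\alpha=0$, then
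\begin{equation}\label{eq.res}
\|w^{-1}e^{itH}f\|_{L^\infty}\le C\big(|t|^{-1/2}+|t|^{-3/2}\big)\|wf\|_{L^1}.
\end{equation}
\end{theorem}

In \cite{DPT} the inverse of $\Gamma$ is also assumed to be locally bounded, which is automatic by continuity. The resonant estimate is written there with $Ct^{-1/2}$ alone. This is what \eqref{eq.res} gives for $|t|\ge1$. For small $t$ the second term cannot be dropped (Remark~\ref{rem.small}).

For $N=1$ the proof in \cite{DPT} relies on the explicit propagator of \cite{ST,ABD}. For $N>1$ it introduces an energy cutoff, integrates by parts, and bounds three half-line Fourier integrals in $L^1$, uniformly in the cutoff. This requires two asymptotic expansions of $\Gamma^{-1}$, further integrations by parts and the Bessel function $K_0$. Unweighted $L^{p'}\to L^p$ estimates for $2\le p<3$ were later obtained in \cite{DMSY} and, for $N=1$, in \cite{IS}. Both papers quote \cite{DPT} for \eqref{eq.main}, and we know of no other proof of it.

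Here all these steps are replaced by one observation: on the whole real line, $\Gamma^{-1}$ and its first two derivatives are square integrable. This leads to a formula for the kernel, \eqref{eq.formula}, which extends the one of \cite{ST} to $N$ centres and from which \eqref{eq.main} can be read off.

The individual tools are not new. Writing Stone's formula on the whole line and taking a Fourier transform in the spectral parameter is standard for potentials; see Goldberg \cite{G} and Beceanu and Goldberg \cite{BG}. Half-line Fourier transforms involving $\Gamma^{-1}$ occur in \cite{DPT} and \cite{DMSY}. The pointwise bounds in the proof of Lemma~\ref{lem.k}, in a sharper form, and the weight inequality \eqref{eq.w} are in \cite{DPT}; we reprove what we need. The use of Plancherel's theorem and the Cauchy--Schwarz inequality to obtain an integrable Fourier transform is the classical argument of Bernstein, Carlson and Beurling.

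Section~\ref{sec.H} recalls the basic facts about $H$ and reduces the theorem to a bound on a kernel. Section~\ref{sec.one} treats the statements specific to $N=1$, and Section~\ref{sec.N} proves \eqref{eq.main} for all $N\ge1$.

\section{The Hamiltonian with point interactions}\label{sec.H}

Write $c(z)=\Gamma(z)^{-1}$, $r_j=|x-y_j|$ and $r'_\ell=|x'-y_\ell|$. We take two standard facts from \cite[Sections I.1.1 and II.1.1]{AGHH}; they are also collected in \cite[Theorem 2.2]{MS}.

(a) (Krein's formula.) For $\Im z>0$, apart from at most $N$ points of the imaginary axis, $\Gamma(z)$ is invertible and $(H-z^2)^{-1}$ has the kernel
\begin{equation}\label{eq.krein}
G_z(x,x')=\frac{e^{iz|x-x'|}}{4\pi|x-x'|}
+\sum_{j,\ell=1}^N c_{j\ell}(z)\,\frac{e^{iz(r_j+r'_\ell)}}{16\pi^2r_jr'_\ell}.
\end{equation}

(b) The spectrum of $H$ is purely absolutely continuous in $(0,\infty)$, and in $(-\infty,0)$ it consists of at most $N$ eigenvalues. Thus $\Pac=\mathbf 1_{(0,\infty)}(H)$. If $N=1$ and $\alpha\ge0$, there are no eigenvalues and $\Pac=I$.

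We work with a complex time $\tau$, $\Re\tau>0$, so that all integrals converge absolutely. For $r\in\R$ put
\begin{equation}\label{eq.p}
p_\tau(r)=(4\pi\tau)^{-3/2}e^{-r^2/4\tau},
\qquad\text{so that}\qquad
|p_\tau(r)|\le(4\pi|\tau|)^{-3/2}.
\end{equation}
The Gaussian integral and its derivative in $r$ read
\begin{equation}\label{eq.gauss}
\int_\R e^{-\tau\mu^2+i\mu r}\,d\mu=8\pi^2\tau\,p_\tau(r),
\qquad
\frac1{\pi i}\int_\R e^{-\tau\mu^2+i\mu r}\mu\,d\mu=4\pi r\,p_\tau(r).
\end{equation}
The second identity converts the free resolvent kernel into the free kernel $p_\tau(|x-x'|)$. The next lemma is the corresponding statement for $H$.

\begin{lemma}\label{lem.stone}
Suppose that $\Gamma(\mu)$ is invertible and $\mu c(\mu)$ is bounded for $\mu\in\R\setminus\{0\}$. Let $\Re\tau>0$ and
\begin{equation}\label{eq.K}
K_\tau(x,x')=\frac1{\pi i}\int_\R e^{-\tau\mu^2}G_\mu(x,x')\,\mu\,d\mu .
\end{equation}
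Then, for $f,g\in L^1\cap L^2$,
\[
\langle g,e^{-\tau H}\Pac f\rangle=\iint\overline{g(x)}\,K_\tau(x,x')f(x')\,dx\,dx'.
\]
\end{lemma}

\begin{proof}
For $\Im z\ge0$, wherever $c(z)$ exists,
\begin{equation}\label{eq.dom}
|G_z(x,x')|\le|x-x'|^{-1}+\|c(z)\|\,w(x)w(x').
\end{equation}
Since $|x|^{-1}\in L^2+L^\infty$, both $|x-x'|^{-1}$ and $w(x)w(x')$ are integrable against $|g(x)f(x')|$. Hence the function
\[
F(z)=\iint\overline{g(x)}\,G_z(x,x')f(x')\,dx\,dx',
\]
which equals $\langle g,(H-z^2)^{-1}f\rangle$ for $\Im z>0$, is continuous up to $\R\setminus\{0\}$. For $\mu>0$ the boundary values $z^2=\mu^2\pm i0$ correspond to $z=\pm\mu$. Stone's formula and (b) therefore give
\begin{equation}\label{eq.stone}
\langle g,e^{-\tau H}\Pac f\rangle
=\frac1{\pi i}\int_0^\infty e^{-\tau\mu^2}\big[F(\mu)-F(-\mu)\big]\mu\,d\mu .
\end{equation}
By \eqref{eq.dom} and the bound on $\mu c(\mu)$, we may rewrite the right side as $(\pi i)^{-1}\int_\R e^{-\tau\mu^2}F(\mu)\mu\,d\mu$ and apply Fubini's theorem.
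\end{proof}

It is now enough to bound the kernel. Indeed, suppose that
\begin{equation}\label{eq.goal}
|K_\tau(x,x')|\le b(|\tau|)\,w(x)w(x')\qquad(\Re\tau>0),
\end{equation}
with $b$ continuous on $(0,\infty)$. The data $f$ of the theorem lie in $L^1\cap L^2$, because $w\ge1$. Take $g=w^{-1}h$ with $h\in L^1\cap L^2$, and $\tau=\varepsilon-it$. As $\varepsilon\downarrow0$, $e^{-\tau H}\Pac f$ tends to $e^{itH}\Pac f$ in $L^2$, so that
\[
|\langle h,w^{-1}e^{itH}\Pac f\rangle|\le b(|t|)\,\|h\|_{L^1}\|wf\|_{L^1}.
\]
By duality,
\begin{equation}\label{eq.real}
\|w^{-1}e^{itH}\Pac f\|_{L^\infty}\le b(|t|)\,\|wf\|_{L^1}.
\end{equation}

\section{Proof of the statements for $N=1$}\label{sec.one}

Here $\Gamma(\mu)=\alpha-i\mu/4\pi$. If $\alpha\neq0$ this has no real zero, so part (i), proved in the next section, applies. Moreover $\Pac=I$ for $\alpha\ge0$, by (b).

If $\alpha=0$, then $\mu c(\mu)=4\pi i$. Lemma~\ref{lem.stone} applies, and \eqref{eq.krein} and \eqref{eq.gauss} give
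\begin{equation}\label{eq.K0}
K_\tau(x,x')=p_\tau(|x-x'|)+\frac{2\tau}{r_1r_1'}\,p_\tau(r_1+r_1').
\end{equation}
By \eqref{eq.p}, the bound \eqref{eq.goal} holds with $b(s)=s^{-3/2}+s^{-1/2}$. This proves \eqref{eq.res}.

\begin{remark}\label{rem.small}
By \eqref{eq.K0} and the same passage to real time, the difference $e^{itH}-e^{-it\Delta}$ satisfies the weighted estimate with constant $|t|^{-1/2}$ for all $t\ne0$. The kernel of $e^{-it\Delta}$ has constant modulus and $\inf w=1$, so the best constant for $e^{-it\Delta}$ is $(4\pi|t|)^{-3/2}$. Hence no bound of the form $C|t|^{-1/2}$ can hold for $e^{itH}$ as $t\to0$.
\end{remark}

\section{Proof of the estimate for arbitrary $N$}\label{sec.N}

Assume that $\Gamma(\mu)$ is invertible for $\mu\ge0$. Since $\Gamma(-\mu)=\overline{\Gamma(\mu)}$, it is invertible for all real $\mu$.

\begin{lemma}\label{lem.k}
We have $\|c(\mu)\|\le C(1+|\mu|)^{-1}$ on $\R$, and there is a matrix-valued function $k$ such that
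\begin{equation}\label{eq.k}
c(\mu)=\int_\R e^{i\mu s}k(s)\,ds,
\qquad
\int_\R(1+|s|)\,\|k(s)\|\,ds<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.Gamma}, the matrices $\Gamma(\mu)+\frac{i\mu}{4\pi}I$, $\Gamma'(\mu)$ and $\Gamma''(\mu)$ are bounded on $\R$. The first of these bounds gives $c(\mu)=O(|\mu|^{-1})$ at infinity, and $c$ is smooth, so the estimate for $c$ follows. Since
\[
c'=-c\,\Gamma'c,\qquad c''=2c\,\Gamma'c\,\Gamma'c-c\,\Gamma''c,
\]
the same estimate holds for $c'$ and $c''$. Thus $c,c',c''\in L^2(\R)$. By Plancherel's theorem, $c$ is the Fourier transform of a function $k$ with $(1+s^2)k\in L^2$. As $(1+|s|)/(1+s^2)\in L^2$, the Cauchy--Schwarz inequality gives $(1+|s|)k\in L^1$.
\end{proof}

In particular Lemma~\ref{lem.stone} applies. Insert \eqref{eq.krein} and \eqref{eq.k} into \eqref{eq.K}, exchange the integrals in $\mu$ and $s$, and use the second identity in \eqref{eq.gauss}. The result is
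\begin{equation}\label{eq.formula}
\begin{split}
K_\tau(x,x')={}&p_\tau(|x-x'|)\\
&+\sum_{j,\ell=1}^N\frac1{4\pi r_jr'_\ell}
\int_\R k_{j\ell}(s)\,(r_j+r'_\ell+s)\,p_\tau(r_j+r'_\ell+s)\,ds .
\end{split}
\end{equation}
Now take absolute values. We have $|r_j+r'_\ell+s|\le(1+r_j+r'_\ell)(1+|s|)$, so \eqref{eq.p} and \eqref{eq.k} bound $|K_\tau(x,x')|$ by $C|\tau|^{-3/2}$ times
\begin{equation}\label{eq.w}
1+\sum_{j,\ell=1}^N\frac{1+r_j+r'_\ell}{r_jr'_\ell}
\le\sum_{j,\ell=1}^N\Big(1+\frac1{r_j}\Big)\Big(1+\frac1{r'_\ell}\Big)
=w(x)w(x').
\end{equation}
This is \eqref{eq.goal} with $b(s)=Cs^{-3/2}$, and \eqref{eq.real} gives \eqref{eq.main}. The proof of Theorem~\ref{th.main} is complete. \qed

\medskip

The two remarks below are not needed for the theorem.

\begin{remark}
For $N=1$ and $\alpha>0$ we have $k(s)=4\pi e^{-4\pi\alpha s}\mathbf 1_{s>0}$, while for $\alpha<0$ we have $k(s)=-4\pi e^{-4\pi\alpha s}\mathbf 1_{s<0}$. Thus \eqref{eq.formula} and \eqref{eq.K0} recover the kernels of \cite{ST,ABD}, with the bound state removed when $\alpha<0$.
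\end{remark}

\begin{remark}
Two further facts are known for all $\alpha$ and $Y$. The matrix $\Gamma(\mu)$ is invertible for real $\mu\neq0$ \cite[Theorem 2.6]{MS}. Also, $c(z)=Az^{-2}+Bz^{-1}+d(z)$, with constant matrices $A,B$ and with $d$ holomorphic near $0$ \cite[Proposition 5]{S}. Given these, the same computation proves \eqref{eq.res} for $e^{itH}\Pac$, for every $N$ and with no spectral assumption. The existence of such slower estimates was raised as a question in \cite[Section 4]{MS}.

Indeed, \eqref{eq.stone} remains valid, and we insert the three parts of $c$ in it. The functions $d,d',d''$ are continuous on $\R$ and $O(|\mu|^{-1})$ at infinity. So $d$ has a representation \eqref{eq.k} and contributes $O(|\tau|^{-3/2})w(x)w(x')$ to the kernel. The term with $B$ leads to the first integral in \eqref{eq.gauss}, which is $O(|\tau|^{-1/2})$. With $\rho=r_j+r'_\ell$, the term with $A$ leads to
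\[
\frac2\pi\int_0^\infty e^{-\tau\mu^2}\,\frac{\sin\mu\rho}{\mu}\,d\mu
=\frac1{\sqrt{\pi\tau}}\int_0^\rho e^{-s^2/4\tau}\,ds,
\]
whose modulus is at most $\rho\,|\tau|^{-1/2}$. Inequality \eqref{eq.w} absorbs the factor $\rho/(r_jr'_\ell)$ and, together with $|\sin\mu\rho|\le\mu\rho$, justifies the use of Fubini's theorem. The kernel therefore satisfies \eqref{eq.goal} with $b(s)=C(s^{-1/2}+s^{-3/2})$, and \eqref{eq.real} applies.
\end{remark}

\end{document}
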